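\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Dk}{\D^{\kbar}}
\newcommand{\PBP}{\texttt{PBP}}
\newcommand{\PBS}{\texttt{PBS}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{Stationary Nash equilibria in karma economies:\\
a counterexample and a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A karma mechanism allocates a resource through repeated auctions in a currency
that circulates among its users. Elokda, Bolognani, Censi, D\"orfler and
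Frazzoli state that a stationary Nash equilibrium exists for every average
amount of karma, provided that the transitions are continuous and preserve
karma in expectation. We show that this theorem is false as stated, so it has
no proof at full strength. It fails for their pay-bid-to-peer rule when agents
are myopic, and for another rule at every discount factor. We then give a short
proof of a corrected theorem, using one continuous map. The original hypotheses
yield exact best responses with a distribution arbitrarily close to stationary,
and an exact equilibrium follows when no karma escapes to infinity. Finally, we
rule out escape, and so recover the original conclusion, for pay bid to society
at all discount factors and for pay bid to peer at all positive ones.
\end{abstract}

\section{Introduction}

When the same people compete for a resource day after day, those who give way
can be repaid with priority later. A \emph{karma mechanism}
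\cite{censi,source} keeps the accounts with tokens that are bid for the
resource and never leave the population. The designer chooses the average
number of tokens $\kbar$, and needs to know that selfish bidding has a steady
state with that average.

The main theorem of Elokda et al.\ \cite[Theorem~1]{source} asserts that it
does, under a continuity assumption and a conservation assumption. Its proof
applies a fixed point theorem on the set of distributions with mean $\kbar$,
which \cite[Corollary~1]{source} claims to be compact in $\ell^1$. For
$\kbar\ge1$ this set is not closed. If a fraction $1/n$ of the agents hold
$n\kbar$ tokens each and the others hold none, the mean is $\kbar$, but the
limit as $n\to\infty$ has mean zero. We say that karma \emph{escapes}.

This paper establishes three things.
\begin{enumerate}[label=(\alph*)]
\item \emph{The theorem itself is false} (Proposition~\ref{prop:false}). It
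cannot be proved without changing its hypotheses or its conclusion.
\item \emph{A corrected theorem has a short proof} (Theorem~\ref{th:general}).
We treat the value function as an unknown and write the equilibrium conditions
as the fixed point equation of a continuous map. This removes the need for
continuity of the value function in the social state, a compactness criterion
in $\ell^1$, Berge's theorem, and set-valued maps, all of which are used in
\cite{source}.
\item \emph{The original conclusion holds for the two payment rules modelled
in} \cite{source}, provided that discount factors are positive under pay bid to
peer (Theorem~\ref{th:rules}). This step has no counterpart in \cite{source}.
It uses the optimality of the bids to show that karma does not escape.
\end{enumerate}

\subsection{Related works}

\subsubsection{Karma economies}
Karma games were introduced in \cite{censi}, and our model is that of
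\cite{source}. It is already observed in \cite[Section~5.2]{source} that myopic
agents bid everything under pay bid to peer, and that one agent then collects
all the karma. Our first counterexample is the continuum form of that
observation. The existence result of \cite{carma} invokes the same two
hypotheses for a different auction, which we do not study. We know of no
earlier correction of the theorem.

For \emph{finite} state spaces, a short existence proof by reduction to a
static population game is given in \cite{dpg}. It is applied in \cite{ev} to a
karma economy with a maximum balance and a redistribution that preserves the
mean. We also use such a cap, but then remove it.

\subsubsection{Stochastic games and monetary steady states}
The tools in our fixed point argument are classical. Replacing best responses
by a continuous map goes back to Nash \cite{nash}, and the projection that we
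use is familiar from variational inequalities and from \cite{gps}. Solving for
strategies and values together is standard in discounted stochastic games; see
\cite{fink,sorin}. Stationary equilibria of large anonymous games were studied
in \cite{jr}, and \cite{ajw} treats unbounded states by drift conditions and
control of the tails. Our second moment estimate is a drift argument of the
usual kind. Steady states with a conserved currency are constructed, for other
trading rules, in \cite{kss} and, with bounded holdings, in \cite{zhu}.

\subsection{Organization of the paper}
Section~\ref{sec:mech} recalls the mechanisms. Section~\ref{sec:model} defines
the game and proves the counterexamples and the corrected theorem.
Section~\ref{sec:rules} treats the two payment rules, with the case of zero
urgency deferred to Appendix~\ref{app:zero}.

\subsection{Notation}
We write $\Nat=\{0,1,\dots\}$, $\Delta_k$ for the simplex of distributions on
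$\{0,\dots,k\}$, and $\E[Z;A]$ for $\E[Z\mathbf 1_A]$. All spaces of sequences
carry the metrizable topology of coordinatewise convergence. For probability
vectors on a countable set, coordinatewise convergence $\mu_n\to\mu$ is the
same as convergence in $\ell^1$ (Scheff\'e's lemma). Hence
\begin{equation}\label{eq:scheffe}
\textstyle\sum_i\mu_n[i]\,f_n[i]\to\sum_i\mu[i]\,f[i]
\quad\text{if the $f_n$ are uniformly bounded and $f_n\to f$ pointwise.}
\end{equation}

\section{Karma mechanisms}\label{sec:mech}

In each round, an agent with karma $k\in\Nat$ bids $b\in\{0,\dots,k\}$. It meets
an opponent drawn independently from the population, who has karma $k'$ and
bids $b'$. The higher bidder is selected, and a fair coin breaks ties. Put
$w=1$ if the agent is selected and $w=0$ if it yields. By symmetry, the average
winning payment per agent is
\begin{equation}\label{eq:p}
p=\E[wb]=\tfrac12\E[\max(b,b')]\ge\tfrac12\E[b].
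\end{equation}
The mechanism determines the agent's next karma $k^+$. The two rules modelled
in \cite[Section~4]{source} are the following.
\begin{itemize}
\item \textbf{Pay bid to peer} (\PBP): $k^+=k-wb+(1-w)b'$.
\item \textbf{Pay bid to society} (\PBS): $k^+=k-wb+r$. The dividend $r$ is
drawn independently from $\{\lfloor p\rfloor,\lceil p\rceil\}$ with mean $p$,
that is, $\Prob[r=j]=\max(0,1-|j-p|)$.
\end{itemize}

\section{The karma game and its equilibria}\label{sec:model}

\subsection{The dynamic population game}

An agent has a fixed type $\tau$ in a finite set $\mathcal T$, with discount
factor $\alpha_\tau\in[0,1)$. Its urgency $u\ge0$ is the cost of yielding, and
follows an irreducible Markov chain $\phi_\tau$ on a finite set $\U$. Distinct
urgency states may carry the same cost. We write
$x=(\tau,u,k)\in\X=\mathcal T\times\U\times\Nat$.

Let $\D$ be the set of distributions on $\X$ with a given distribution of
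types. Fix $\kbar\in\Nat$, and let $\Dk\subset\D$ consist of those with mean
karma $\kbar$. A policy $\pi\in\Pi=\prod_x\Delta_k$ bids $b$ at $x$ with
probability $\pi[b\mid x]$. Given a social state $(d,\pi)\in\D\times\Pi$, we
take expectations with $x\sim d$ and $b\sim\pi[\cdot\mid x]$. The distribution
of bids and the probability of yielding with bid $b$ are
\[
\nu[b]=\sum_xd[x]\,\pi[b\mid x],\qquad
\gamma[b]=\tfrac12\nu[b]+\sum_{b'>b}\nu[b'].
\]
Note that $\gamma$ is nonincreasing and $\gamma[0]\ge\frac12$.

The urgency chain and the mechanism together give transition probabilities
$\rho[x^+\mid x,b](d,\pi)$, which leave the type unchanged. In this section the
mechanism is arbitrary. After one round, the population is distributed as
\[
W(d,\pi)[x^+]=\sum_{x,b}d[x]\,\pi[b\mid x]\,\rho[x^+\mid x,b](d,\pi).
\]

\begin{assumption}[Continuity]\label{as:cont}
Each $\rho[x^+\mid x,b]$ is continuous on $\Dk\times\Pi$.
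\end{assumption}

\begin{assumption}[Conservation]\label{as:kp}
$W$ maps $\Dk\times\Pi$ into $\Dk$.
\end{assumption}

In \cite{source}, continuity and preservation of the mean are required on all
of $\D\times\Pi$, which implies both assumptions. Our counterexamples meet that
stronger requirement.

\subsection{Solution concept}

We use costs, the negatives of the rewards in \cite{source}. For a bounded
function $J$ on $\X$, put
\[
Q_J[x,b]=u\,\gamma[b]+\alpha_\tau\sum_{x^+}\rho[x^+\mid x,b]\,J[x^+].
\]
The expected discounted cost of following $\pi$ is the bounded solution of
\begin{equation}\label{eq:bellman}
J[x]=\sum_b\pi[b\mid x]\,Q_J[x,b]\qquad(x\in\X).
\end{equation}
It is unique, since the difference $h$ of two bounded solutions satisfies
$\|h\|_\infty\le\alpha\|h\|_\infty$, where $\alpha=\max_\tau\alpha_\tau$. It
takes values in $[0,M]$, where $M=u_{\max}/(1-\alpha)$.

\begin{definition}[Stationary Nash equilibrium]
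A social state $(d,\pi)$ is \emph{optimal} if, with $J$ as in
\eqref{eq:bellman},
\begin{equation}\label{eq:br}
\sum_b\bigl(\sigma[b]-\pi[b\mid x]\bigr)\,Q_J[x,b]\ge0
\qquad(x\in\X,\ \sigma\in\Delta_k).
\end{equation}
It is a \emph{stationary Nash equilibrium} if it is optimal and $d=W(d,\pi)$.
\end{definition}

Theorem~1 of \cite{source} asserts that a stationary Nash equilibrium with
$d\in\Dk$ exists for every $\kbar\in\Nat$.

\subsection{Non-existence under continuity and conservation alone}

\begin{proposition}[Counterexamples]\label{prop:false}
Take one type and the single urgency $u=1$. In each of the following games,
$\rho$ is continuous and the mean is preserved on all of $\D\times\Pi$, yet no
stationary Nash equilibrium has $d\in\Dk$ with $\kbar\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The rule is \PBP{} and $\alpha=0$.
\item The discount factor is arbitrary, and $k^+$ is $0$ or $2k$ with equal
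probability, whatever the bids.
\end{enumerate}
\end{proposition}

\begin{proof}
Under \PBP, each transition probability is the expectation under $\nu$ of a
fixed bounded function, and so is continuous by \eqref{eq:scheffe}. The total
karma of each matched pair is conserved. In (b), $\rho$ is constant and
$\E[k^+\mid k]=k$. Now let $(d,\pi)$ be a stationary Nash equilibrium, and put
$z=\Prob[k=0]$.

(a) Here $Q_J[x,b]=\gamma[b]$. If $d[x]\,\pi[b\mid x]>0$ with $b<k$, then
$\gamma[b]-\gamma[k]\ge\nu[b]/2>0$, contrary to \eqref{eq:br}. So every agent
bids all its karma. Then $k^+=0$ exactly when the agent is selected, or when it
yields and $k=k'=0$. Stationarity gives $z=\frac12+\frac12z^2$, so $z=1$.

(b) Stationarity gives $z=z+\frac12(1-z)$, so again $z=1$.
\end{proof}

Rule (b) is a full tax followed by a randomized redistribution, both of which
are permitted in \cite[Section~2.2]{source}. Asking only for mean \emph{at most}
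$\kbar$ would not be a useful repair, because the economy with no karma would
qualify.

\subsection{Existence of equilibrium}

We use the Schauder--Tychonoff theorem \cite{tychonoff}: \emph{a continuous map
of a nonempty compact convex subset of a Hausdorff locally convex space into
itself has a fixed point.} By \eqref{eq:scheffe}, $\nu$ and $\gamma$ are
continuous on $\D\times\Pi$. Under Assumption~\ref{as:cont}, the same fact
shows that $W$ and each $Q_J[x,b]$ are continuous in
$(d,\pi,J)\in\Dk\times\Pi\times[0,M]^\X$.

\begin{lemma}[Fixed point]\label{lem:fp}
Let Assumption~\ref{as:cont} hold. Let $C\subset\Dk$ be nonempty, compact and
convex, and let $F:C\times\Pi\to C$ be continuous. Then some optimal
$(d,\pi)\in C\times\Pi$ satisfies $d=F(d,\pi)$.
\end{lemma}

\begin{proof}
On the compact convex set $C\times\Pi\times[0,M]^\X$, define
$(d,\pi,J)\mapsto(\hat d,\hat\pi,\hat J)$ by
\[
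\hat d=F(d,\pi),\qquad
\hat\pi[\cdot\mid x]=\operatorname{proj}_{\Delta_k}
\bigl(\pi[\cdot\mid x]-Q_J[x,\cdot]\bigr),\qquad
\hat J[x]=\sum_b\pi[b\mid x]\,Q_J[x,b],
\]
where $\operatorname{proj}$ is Euclidean projection. The map is continuous, and
it sends the set into itself because $0\le Q_J\le u_{\max}+\alpha M=M$. So it
has a fixed point. The equation $\hat J=J$ is \eqref{eq:bellman}. The equation
$\hat\pi=\pi$ is \eqref{eq:br}, because $y\in\Delta_k$ is the projection of
$y-q$ exactly when $\langle q,\sigma-y\rangle\ge0$ for all $\sigma\in\Delta_k$.
\end{proof}

Since $\Dk$ is not compact, we cap the balances and return the overflow by
lottery. For an integer $N>\kbar$, let $C_N$ be the nonempty polytope of
distributions in $\Dk$ supported on $k\le N$. Given $e\in\Dk$, put
\[
m=\E_e[\min(k,N)],\qquad \lambda=\frac{\kbar-m}{N-m}\in[0,\kbar/N].
\]
Let $\Gamma_Ne$ be obtained from $e$ by replacing $k$ with $N$ with probability
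$\lambda$, and with $\min(k,N)$ otherwise. Types and urgencies are unchanged.

\begin{lemma}[Cap]\label{lem:cap}
The map $\Gamma_N:\Dk\to C_N$ is continuous, does not increase $\E[k^2]$, and
satisfies $\|\Gamma_Ne-e\|_1\le4\kbar/N$.
\end{lemma}

\begin{proof}
The new mean is $m+\lambda(N-m)=\kbar$, and continuity follows from
\eqref{eq:scheffe}. A balance is changed with probability at most
$\Prob_e[k>N]+\lambda\le2\kbar/N$, which gives the $\ell^1$ bound. With
$j=\min(k,N)$, the new second moment is
\[
\E_e[j^2]+\lambda\,\E_e[N^2-j^2]\le\E_e[j^2]+2N\lambda(N-m)
=\E_e[j^2+2N(k-j)]\le\E_e[k^2].\qedhere
\]
\end{proof}

\begin{definition}[Capped equilibrium]
An \emph{$N$-capped equilibrium} is an optimal social state
$(d,\pi)\in C_N\times\Pi$ with $d=\Gamma_NW(d,\pi)$.
\end{definition}

Optimality here refers to the original game, without the cap.

\begin{theorem}[Existence, corrected]\label{th:general}
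Let Assumptions~\ref{as:cont} and~\ref{as:kp} hold.
\begin{enumerate}[label=(\alph*)]
\item If $W(C\times\Pi)\subset C$ for some nonempty compact convex
$C\subset\Dk$, there is a stationary Nash equilibrium with $d\in C$.
\item For each integer $N>\kbar$ there is an $N$-capped equilibrium. Every such
equilibrium satisfies
\begin{equation}\label{eq:capped}
\|W(d,\pi)-d\|_1\le4\kbar/N,\qquad \E[k^2]\le\E[(k^+)^2].
\end{equation}
\item Suppose that a sequence $(d_n,\pi_n)$ of capped equilibria, with caps
tending to infinity, satisfies
\begin{equation}\label{eq:ui}
\inf_K\ \limsup_{n\to\infty}\ \E_n[k;\,k\ge K]=0.
\end{equation}
Then there is a stationary Nash equilibrium with $d\in\Dk$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem:fp} with $F=W$. For (b), apply it on $C_N$ with
$F=\Gamma_N\circ W$, and use Lemma~\ref{lem:cap}.

For (c), let $J_n$ be the corresponding costs, and pass to a subsequence along
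which $(d_n,\pi_n,J_n)\to(d,\pi,J)$ coordinatewise. The bound
$\Prob_n[k\ge K]\le\kbar/K$ gives $d\in\D$, and \eqref{eq:ui} gives $d\in\Dk$.
By continuity, \eqref{eq:bellman} and \eqref{eq:br} hold in the limit, and
\eqref{eq:capped} gives $d=W(d,\pi)$.
\end{proof}

Part (a) is what the approach of \cite{source} yields when a compact invariant
set is available. Part (b) needs nothing beyond the original hypotheses, and
Proposition~\ref{prop:false} shows that its error term cannot be removed.
Condition \eqref{eq:ui} says that no karma escapes. It holds, for instance, if
$\E[(k^+)^2]\le\theta\,\E[k^2]+c$ on $\Dk\times\Pi$ for constants $\theta<1$ and
$c$, since \eqref{eq:capped} then bounds the second moments by $c/(1-\theta)$.

\section{Existence under the two payment rules}\label{sec:rules}

Both rules satisfy Assumptions~\ref{as:cont} and~\ref{as:kp}. For \PBP{} this
was checked in Proposition~\ref{prop:false}, by an argument that applies to any
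types and urgencies. For \PBS, conservation follows from $\E[r]=\E[wb]$, and
continuity follows once $p$ is continuous on $\Dk\times\Pi$. Now
$\E[wb;\,k<K]$ is continuous, and it differs from $p$ by at most
$\E[k;\,k\ge K]=\kbar-\E[k;\,k<K]$. This bound is continuous on $\Dk$ and tends
to zero as $K\to\infty$, so $p$ is continuous.

Throughout this section the rule is either \PBS, or \PBP{} with
$a:=\min_\tau\alpha_\tau>0$. We assume $u_{\min}:=\min\U>0$ until
Appendix~\ref{app:zero}. To treat the two rules together, put
\[
s=k\quad\text{under \PBS},\qquad s=k-b\quad\text{under \PBP}.
\]
We show that $\E[wbs]$ is bounded, while rich agents make both $b$ and $s$
large.

\subsection{The bids of rich agents}

Call a bid $b$ \emph{used} at $x$ if $\pi[b\mid x]>0$.

\begin{lemma}[Rich agents]\label{lem:rich}
For all $\eta>0$ and $R\ge1$ there is a $K$ such that, at every optimal
$(d,\pi)\in\Dk\times\Pi$, every bid used with karma $k\ge K$ satisfies
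$\gamma[b]\le\eta$ and $s\ge R$.
\end{lemma}

\begin{proof}
By optimality, $J[x]=\min_bQ_J[x,b]$, and every used bid attains the minimum.
Fix an integer $j\ge1$ and put $S_t=\sup\{J[x]:k\ge tj\}$. Bidding $j$ leaves
karma at least $k-j$, and $\gamma[j]\le\Prob[k'\ge j]\le\kbar/j$. Hence
$S_{t+1}\le u_{\max}\kbar/j+\alpha S_t$. Since $S_0\le M$, we get
$S_j\le M(\kbar/j+\alpha^j)$. Taking $j=\lfloor\sqrt k\rfloor$ gives
\[
J[x]\le\delta(k),\qquad\text{where $\delta(k)\to0$ and $\delta$ does not depend
on $(d,\pi)$.}
\]
A used bid therefore has $\gamma[b]\le\delta(k)/u_{\min}$. This finishes the
proof for \PBS.

Under \PBP, we claim that $J[x]\ge\frac12u_{\min}a^k$ for all $x$, and argue by
induction on $k$. The bid $0$ costs at least $\frac12u_{\min}$. A bid $b\ge1$
either loses, or wins and leaves karma $k-b<k$, so
\begin{equation}\label{eq:lower}
Q_J[x,b]\ge\gamma[b]\,u_{\min}+(1-\gamma[b])\,a\cdot\tfrac12u_{\min}a^{k-b}
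\ge\tfrac12u_{\min}a^{k-b+1}.
\end{equation}
This proves the claim. It also shows that a used bid has either $b=0$ and
$s=k$, or $\frac12u_{\min}a^{s+1}\le\delta(k)$. As $a>0$, both cases force
$s\ge R$ for large $k$.
\end{proof}

\subsection{A second moment bound}

\begin{lemma}[Second moment]\label{lem:moment}
Every capped equilibrium satisfies $\E[wbs]\le(2\kbar+1)\,p$.
\end{lemma}

\begin{proof}
All variables are bounded, and $\E[(k^+)^2-k^2]\ge0$ by \eqref{eq:capped}.
Under \PBP, symmetry between the two agents gives
\[
0\le\E\bigl[w\bigl((k-b)^2+(k'+b)^2-k^2-k'^2\bigr)\bigr]=2\,\E[wb(k'-s)].
\]
So $\E[wbs]\le\E[bk']=\kbar\,\E[b]\le2\kbar p$, by independence and
\eqref{eq:p}. Under \PBS, we have $(k-wb)^2-k^2\le-wbk$ and
$\E[r^2]\le p(p+1)$, so
\[
0\le-\E[wbk]+2p(\kbar-p)+p(p+1)\le-\E[wbs]+(2\kbar+1)p.\qedhere
\]
\end{proof}

Suppose that every bid used with $k\ge K$ has $b\ge R$, $s\ge R$ and
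$\gamma[b]\le\frac12$. Since $b+s\ge k$, these bids have $bs\ge Rk/2$, and
Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:tail}
\E[k;\,k\ge K]\le\frac{4(2\kbar+1)\,p}{R}.
\end{equation}

\subsection{Karma does not escape}

\begin{theorem}[Existence under \PBS{} and \PBP]\label{th:rules}
Let the rule be \PBS{} with all $\alpha_\tau\in[0,1)$, or \PBP{} with all
$\alpha_\tau\in(0,1)$. Then for every $\kbar\in\Nat$ there is a stationary Nash
equilibrium with $d\in\Dk$.
\end{theorem}

\begin{proof}
We give the proof for positive urgencies; Appendix~\ref{app:zero} covers the
remaining case. Take capped equilibria $(d_n,\pi_n)$ with caps tending to
infinity. Passing to a subsequence, we may assume that they converge to some
$(d,\pi)\in\D\times\Pi$, so that $\nu_n\to\nu$ and $\gamma_n\to\gamma$. By
Theorem~\ref{th:general}(c), it suffices to prove \eqref{eq:ui}.

\emph{Case 1: $\nu$ has infinite support.} Fix an integer $R\ge1$. Then
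$\gamma[R]>0$. Take $K$ from Lemma~\ref{lem:rich} for this $R$ and
$\eta=\gamma[R]/2$. For large $n$ we have $\gamma_n[R]>\eta$, so every bid used
with $k\ge K$ exceeds $R$. Thus \eqref{eq:tail} applies. Since $p_n\le\kbar$
and $R$ is arbitrary, \eqref{eq:ui} follows.

\emph{Case 2: $\nu$ has a largest bid $B$ in its support.} We first show that
$B=0$. Take $K$ from Lemma~\ref{lem:rich} with $0<\eta<\gamma[B]$. If
$d[x]\,\pi[b\mid x]>0$ with $k\ge K$, then $\pi_n$ uses $b$ at $x$ for large
$n$. This gives $\gamma[b]\le\eta$, which is impossible since $b\le B$. So $d$
has a largest karma $k^*$ in its support.

Choose $x$ with karma $k^*$ and $b\le B$ such that $d[x]\,\pi[b\mid x]>0$, and
suppose that $B\ge1$. With probability at least
$\frac12d_n[x]\,\pi_n[b\mid x]\,\nu_n[B]$, an agent is at $x$ and yields to the
bid $B$. Under \PBP{} it then gains $B$. Under \PBS{} it then gains at least one
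token with probability $\min(p_n,1)\ge\frac12\nu_n[B]$, by \eqref{eq:p}. Either
way, $\liminf_n\Prob_n[k^+>k^*]>0$. But \eqref{eq:capped} gives
$\Prob_n[k^+>k^*]\le\Prob_n[k>k^*]+o(1)\to0$. Hence $B=0$, that is,
$\nu_n[0]\to1$.

Now take $K$ from Lemma~\ref{lem:rich} with $\eta=\frac13$ and
$R=2(2\kbar+1)$. By Lemma~\ref{lem:moment},
\[
p_n\le K(1-\nu_n[0])+\E_n[wbs]/R\le K(1-\nu_n[0])+p_n/2,
\]
so $p_n\to0$. Every bid used with $k\ge K$ is positive, because
$\gamma_n[0]\ge\frac12$. So \eqref{eq:tail} holds with $1$ in place of $R$, and
it gives $\E_n[k;\,k\ge K]\to0$.
\end{proof}

\section{Conclusion}

Continuity and conservation do not guarantee a stationary Nash equilibrium with
a prescribed average karma. They do give capped equilibria, by one application
of the Schauder--Tychonoff theorem, and these yield an exact equilibrium when
karma does not escape. The conclusion claimed in \cite{source} always holds
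under \PBS. Under \PBP{} with one type, positive urgencies and $\kbar\ge1$, it
holds if and only if $\alpha>0$, since the proof of
Proposition~\ref{prop:false}(a) works for any positive urgencies. We have not
settled \PBP{} for populations that mix myopic and non-myopic types.

\appendix
\section{Existence when some urgency is zero}\label{app:zero}

We complete the proof of Theorem~\ref{th:rules}. If every urgency is zero, all
policies are optimal. An equilibrium is then obtained by letting every agent
hold $\kbar$ and bid $0$, with stationary urgencies.

Otherwise, call a state \emph{idle} if $u=0$ and \emph{urgent} if $u>0$, and
suppose that both kinds occur. Let $u_{\min}$ now be the least positive urgency,
and let $\varphi$ be the least positive entry of the matrices $\phi_\tau$. By
irreducibility, each idle urgency is joined to an urgent one by a path of at
most $|\U|$ steps, each of probability at least $\varphi$, on which only the
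last state is urgent.

\emph{Idle agents can be taken to bid zero.} Run the proof of
Theorem~\ref{th:general}(b) with only the bid $0$ permitted in idle states. For
the resulting $(d,\pi)$, the cost $J$ is the fixed point of the sup-norm
contraction that minimizes $Q_J[x,\cdot]$ over permitted bids. This contraction
preserves the property of being nonincreasing in $k$, because the law of
$k^+-k$ given $b$ does not depend on $k$, and the set of permitted bids is
nondecreasing in $k$. So $J$ is nonincreasing in $k$. Under either rule, the bid
$0$ maximizes $k^+$ for every $b'$ and $r$. It is therefore optimal among all
bids in an idle state, and $(d,\pi)$ is a capped equilibrium. We use only these
capped equilibria below.

\emph{Urgent agents control the tail.} The karma of an idle agent does not
decrease in a round, even after $\Gamma_N$ is applied. So for idle $u$ and
every $K$,
\[
\sum_{k\ge K}d[\tau,u^+,k]\ge\phi_\tau[u^+\mid u]\sum_{k\ge K}d[\tau,u,k].
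\]
Following the paths above, and putting $c_1=|\U|\,\varphi^{-|\U|}$, we obtain
\begin{equation}\label{eq:idle}
\Prob[k\ge K]\le c_1\,\Prob[k\ge K,\,u>0]\qquad\text{for every }K.
\end{equation}
Summing these tail bounds gives
$\E[k;\,k\ge K]\le c_1\,\E[k;\,k\ge K,\,u>0]$.

\emph{Lemma~\ref{lem:rich} holds in urgent states.} Only the lower bound for
\PBP{} needs a change. The urgencies of each type are stationary under $d$, so
the idle mass is a constant $q>0$ independent of $N$, and $\nu[0]\ge q$. An idle
agent thus keeps exactly its karma with probability at least $q$. Following the
same paths gives, for every $u$,
\[
J[\tau,u,k]\ge c_2\min_{u^+>0}J[\tau,u^+,k],\qquad c_2=(aq\varphi)^{|\U|}.
\]
The induction in \eqref{eq:lower} now goes through for urgent states with
$ac_2$ in place of $a$.

It follows that \eqref{eq:tail} holds with an extra factor $c_1$ whenever its
hypotheses hold in urgent states. In Case~2, the first paragraph bounds the
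karma of the urgent states in the support of $d$, and \eqref{eq:idle}, which
passes to the limit, bounds the rest. Idle agents contribute nothing to $p_n$.
The remainder of the proof is unchanged. \qed

\end{document}
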